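# Optimal Feedback Scaling for Interference Alignment in the K-user Constant MIMO Interference Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many feedback bits linear interference alignment (IA) needs in order to deliver $d$ degrees of freedom to each of $K$ users, with $M$ transmit antennas, $N$ receive antennas and power $P$. Grassmannian feedback is known to succeed with $N((K-1)M-N)\log P$ bits per receiver. When the feedback may be broadcast in several rounds, we show that the optimal scaling is exactly $d(Kd-N)\log P$ for every feasible system with $N<Kd$. For a single round, we lower the Grassmannian pre-log by $K-2$. When $M+N=(K+1)d$, we prove this optimal over all encoders, except in two extreme families whose optimum we also determine. For systems with spare antennas, we give single-round upper and lower bounds that agree to first order in a wide range of large systems. They are within a factor of three for every single-stream system with $M,N<K$.

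**Index Terms:** MIMO interference channel, interference alignment, limited feedback, converse bounds.

## I. Introduction

Interference alignment [1] confines the interference at each receiver to a subspace and leaves the remaining dimensions to the desired signal. It requires accurate channel state information (CSI) at the transmitters. When the CSI is fed back digitally, the number of bits must grow with $\log P$ if the degrees of freedom (DoF) are to be kept. This article is about the smallest possible constant in front of $\log P$, which we call the pre-log.

Sufficient pre-logs were obtained for the broadcast channel in [2] and for frequency-selective interference channels in [3], [4]. In the constant MIMO interference channel, normalizing each cross link as in [4], [5] gives $(K-1)(MN-1)$. Rezaee and Guillaud [6] observed that a receiver only needs to report the row space of its concatenated cross channels. Their main theorem states that the pre-log $N((K-1)M-N)$ suffices whenever IA is feasible.

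Rao, Ruan and Lau [7] reduced the feedback further in systems with spare antennas, using "feedback profiles" that combine antenna selection, null spaces and row spaces. For $M=N=(K-1)d$, Cho et al. [8] used a closed-form IA solution to report one $M\times M$ matrix per receiver. They also designed a sequential exchange of $M^2+2(K-1)Md$ coefficients in total. Iterative IA with quantized feedback was studied in [9]. All of these works analyze particular schemes. To our knowledge, no matching lower bound for arbitrary encoders was known.

Our contributions are the following.

- With several rounds of feedback, the optimal pre-log is $d(Kd-N)$ in every feasible system (Theorem 1). It does not depend on $M$. In the setting of [8], the total over all receivers is $Kd^2$.
- In the single-round model of [6], we improve the pre-log in every feasible system with $K\ge3$, and we find its exact optimum in all systems with $M+N=(K+1)d$ (Theorem 2).
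- For systems with spare antennas, we prove a single-round lower bound (Theorem 3). It shows that a simple profile of the type in [7] is asymptotically optimal (Corollary 1).

Lower bounds based on ranks and transcendence degrees go back to Abelson [10] and to Luo and Tsitsiklis [11], whose messages are smooth or algebraic functions of the data. Our messages are bits produced by arbitrary encoders, and one of the main steps is to extract algebraic structure from them.

Section II describes the model. Sections III and IV present the schemes and their quantization. Section V contains the main results, Section VI evaluates them on examples, and Section VII concludes. The longer proofs are in the appendices.

*Notation:* $\|\cdot\|$ is the spectral norm and logarithms are in base 2. A subspace and a matrix holding one of its bases share the same symbol; inside a norm, the basis is orthonormal. For a matrix $A$ with at least $d$ rows, $\lambda(A)$ is the minimum of $\|UA\|$ over matrices $U$ with $d$ orthonormal rows. Constants $C$ and $O(\cdot)$ never depend on $P$, but in almost sure (a.s.) statements they may depend on the channel.

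## II. System Model

We use the transmission model of [6] with $K\ge3$ users. Receiver $i$ observes
$$y_i=H_{ii}V_ix_i+\sum_{j\ne i}H_{ij}V_jx_j+\zeta_i. \tag{1}$$
Here $H_{ij}\in\mathbb C^{N\times M}$, the precoder $V_j\in\mathbb C^{M\times d}$ has orthonormal columns, $x_j\sim\mathcal{CN}(0,\frac PdI)$ and $\zeta_i\sim\mathcal{CN}(0,I)$. The rate of user $i$ is $R_i=\mathcal I(x_i;y_i)$ for the given channels and precoders. The channel entries are i.i.d. $\mathcal{CN}(0,1)$. Our theorems only assert that certain sets of channels are null, so they hold for any law with a density.

Put
$$L=(K-1)M,\qquad r=Kd-N.$$
We assume $r\ge1$, since otherwise no feedback is needed. Let $H_i=[H_{ij}]_{j\ne i}\in\mathbb C^{N\times L}$, and let $V_{-i}$ be block diagonal with blocks $V_j$, $j\ne i$. The leakage at receiver $i$ is
$$\lambda_i=\lambda(H_iV_{-i}),$$
which is the $(N-d+1)$-th largest singular value of $H_iV_{-i}$.

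IA is *feasible* if for almost every channel some precoders make all the $\lambda_i$ vanish. We assume feasibility throughout. It requires $M+N\ge(K+1)d$, that is, $r\le M-d$ [13], [14], and this condition is sufficient when $\min(M,N)\ge2d$ [15]. It also requires $L-N\ge r$, because $\lambda_i=0$ means that $V_{-i}\cap\ker H_i$ has dimension at least $r$. The system is *fully loaded* if $r=M-d$.

**Definition 1 (Feedback protocol).** For each $P$, feedback takes place in rounds. In each round, every receiver broadcasts a prescribed number of bits. These bits are an arbitrary measurable function of its own channels $H_{i1},\dots,H_{iK}$ and of the bits of earlier rounds. The precoders are a function of all the bits. Receiver $i$ sends $B_i$ bits in total, and its pre-log is $b_i=\limsup_{P\to\infty}B_i/\log P$. The protocol *preserves the DoF* if a.s. $R_i/\log P\to d$ for all $i$.

With a single round, this is the feedback model of [6], [7]. With several rounds, the receivers must hear each other's feedback, as they do in [3], or have it relayed by the unit that computes the precoders. We write $b^\star$ for the infimum of $\max_ib_i$ over single-round protocols that preserve the DoF.

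## III. Proposed Feedback Schemes for Interference Alignment

We first describe what is fed back, leaving quantization to Section IV.

**Definition 2.** A *representation of size $f$* consists of a compact set $\mathcal V$ of precoder tuples and of matrices $\tilde H_i$ computed from $H_i$. Each $\tilde H_i$ is constant outside at most $f$ fixed positions. For almost every channel we require:

1. some $V\in\mathcal V$ satisfies $\lambda(\tilde H_iV_{-i})=0$ for all $i$;
2. $\lambda(H_iV_{-i})\le C\lambda(\tilde H_iV_{-i})$ for all $V\in\mathcal V$ and all $i$.

### A. A normal form for the cross channels

The row-space invariance of [6] can be combined with the per-link scaling of [4], [5]. For $K=3$ and $M=N$, the result is the matrix of [8] taken up to scale.

**Lemma 1.** There is a representation of size $N(L-N)-(K-2)$. If $L-N=r=M-d$, there is one of size $(K-1)d(M-d)$.

*Proof.* Let $\mathcal V$ contain all precoders. Multiplying $H_i$ on the left by an invertible matrix changes $\lambda(H_iV_{-i})$ by a factor that is bounded above and below uniformly in $V$. The same holds when each block $H_{ij}$ is multiplied by a scalar $\alpha_j\ne0$.

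Bring $H_i$ to the form $[I_N\,|\,A]$, and let $j(q)$ be the link containing column $q$. Scaling the links and restoring the identity block multiplies the entry in position $(p,q)$, $p\le N<q$, by $\alpha_{j(q)}/\alpha_{j(p)}$. The edges $\{j(p),j(q)\}$ form a connected graph on the $K-1$ links. The $K-2$ entries along a fixed spanning tree are a.s. nonzero, so they can all be scaled to 1. This proves the first claim.

For the second, let the $L\times r$ matrix $Y$, with $M\times r$ blocks $Y_j$, span $\ker H_i$. The leakage is the minimum of $\|H_iW\|$ over $r$-dimensional subspaces $W\subset V_{-i}$. Since $\dim\ker H_i=r$, it is comparable to $\max_j\|(I-V_jV_j^{\rm H})Y_j\|$. Multiplying each $Y_j$ on the right by its own invertible matrix changes this quantity by bounded factors. We use this freedom to make the top $r\times r$ part of every $Y_j$ the identity. Write the resulting stacked matrix as $\binom{I_r}{Y'}$ and take $\tilde H_i=[-Y'\,|\,I_N]$. It has $(K-1)r(M-r)=(K-1)d(M-d)$ free entries. ∎

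### B. Freezing transmitters

When there are spare antennas, some precoders can be fixed in advance and cancelled at the receivers. The next scheme is a feedback profile in the sense of [7]. Put $\rho=\lceil r/d\rceil$ and $a=\lfloor M/d\rfloor-1$.

**Lemma 2.** If $M\ge Kd$, there is a representation of size
$$d^2(K-1)\min(\rho+1,K-1). \tag{2}$$
If $M<Kd$ and $\rho\le a$, there is one of size
$$d^2(t-\rho+1)(ta+\rho-1),\qquad t=\lceil K\rho/a\rceil. \tag{3}$$

*Proof.* See Appendix A. ∎

### C. Feeding back the residual

With several rounds, a receiver can report how far the current precoders are from alignment. Parametrize $V_j$ as the span of $\binom{I_d}{X_j}$. In these bases, write
$$H_iV_{-i}=\begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix},\qquad E_i(H_i,X)=A_{22}-A_{21}A_{11}^{-1}A_{12}\in\mathbb C^{d\times r},$$
where $A_{11}$ is square of order $N-d$. Subtracting $E_i$ from $A_{22}$ leaves a matrix of rank $N-d$, and orthonormalizing the bases does not increase singular values. Hence $\lambda_i\le\|E_i\|$.

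Let $H=(H_1,\dots,H_K)$ and $E=(E_1,\dots,E_K)$. We call $X$ a *regular solution* if all the $A_{11}$ are invertible, $E(H,X)=0$, and $\partial E/\partial X$ is onto.

**Lemma 3.** Almost every channel has a regular solution.

*Proof.* The triples $(H,U,V)$ with $U_iH_iV_{-i}=0$ for all $i$ form a vector bundle over a product of Grassmannians, hence an irreducible variety. By feasibility, its projection to the channel space is dominant. The conditions that each $V_j$ have the above form and that each $A_{11}$ be invertible define a nonempty Zariski-open subset, whose projection is still dominant. So $E(H,X)=0$ has a solution for almost every $H$.

The map $(H,X)\mapsto E$ is a submersion, because each $A_{22}$ can be varied freely through $H_i$. By the parametric form of Sard's theorem, $0$ is a regular value of $E(H,\cdot)$ for almost every $H$. ∎

## IV. Quantized CSI Feedback

We quantize a complex number with $m$ bits using an $O(2^{-m/2})$-net of the Riemann sphere. For each fixed number, the error is $O(2^{-m/2})$. The protocols are designed for $P=2^m$ and reused for $2^m\le P<2^{m+1}$.

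### A. Single-round feedback

**Lemma 4.** A representation of size $f$ yields a single-round protocol with $B_i\le f\log P$ and $\lambda_i=O(P^{-1/2})$ a.s.

*Proof.* Receiver $i$ sends each free entry of $\tilde H_i$ with $m$ bits, which gives an estimate $\hat H_i$. The precoders minimize $\max_i\lambda(\hat H_iV_{-i})$ over $\mathcal V$. Since $\lambda$ is 1-Lipschitz, property 1 of Definition 2 shows that the minimum is $O(P^{-1/2})$. The Lipschitz bound and property 2 then give the claim. ∎

### B. Multi-round feedback

We run a Newton iteration with a fixed Jacobian and a geometrically shrinking quantizer range. The latter device is familiar from distributed optimization [12].

**Algorithm 1.** The parameters are $\eta>0$ and integers $Q\ge2$, $S\ge0$. Put $\Lambda=\log P$ and $\delta_k=\Lambda\eta\,(1/Q+\Lambda^2\eta)^k$.

1. Each receiver broadcasts the entries of $H_i$ with $\lceil2\log(1/\eta)\rceil$ bits each. Call the resulting estimate $\hat H$.
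2. All nodes select the same regular solution $X^0$ for $\hat H$, and compute the pseudo-inverse $J$ of $\partial E/\partial X$ at $(\hat H,X^0)$. They choose $X^0$ so that the largest of the norms of $X^0$, $J$ and the $A_{11}^{-1}$ is within a factor 2 of its infimum.
3. For $k=0,\dots,S-1$, split $[-\delta_k,\delta_k]$ into $Q$ equal intervals. Receiver $i$ broadcasts the interval containing each of the $2dr$ real coordinates of $E_i(H_i,X^k)$. With $\hat E^k$ the array of midpoints, all nodes set $X^{k+1}=X^k-J\hat E^k$.
4. Output the precoders given by $X^S$. Whenever a step is undefined, a fixed default is used.

For $Q=2$, step 3 sends only the signs of the residual.

**Lemma 5.** If $\Lambda^2\eta\to0$ as $P\to\infty$, then Algorithm 1 gives $\lambda_i=O(\delta_S)$ a.s.

*Proof.* Fix a channel with a regular solution and let $P$ be large. Then $\|\hat H-H\|\le C\eta$. By the implicit function theorem, the norms in step 2 are bounded independently of $P$. So the first two derivatives of $E$ are bounded on a ball of fixed radius around $(\hat H,X^0)$.

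Let $|\cdot|$ denote the largest absolute value of a real coordinate. We show by induction that $|E(H,X^k)|\le\delta_k$. For $k=0$, we have $|E(H,X^0)|\le C\eta\le\delta_0$.

Suppose the bound holds up to $k$. Then $\|X^{l+1}-X^l\|\le C\delta_l$ for $l\le k$. Since $\delta_{l+1}\le\frac34\delta_l$, the points $X^0,\dots,X^{k+1}$ lie within $C\delta_0$ of $X^0$. On that ball, the Jacobian at $H$ differs from the Jacobian at $(\hat H,X^0)$ by at most $C\delta_0$. Therefore
$$|E(H,X^{k+1})|\le|E(H,X^k)-\hat E^k|+C\delta_0\delta_k\le(1/Q+C\Lambda\eta)\delta_k\le\delta_{k+1}.\qquad∎$$

## V. Achievable DoF and Optimal Feedback Scaling

### A. Main results

**Theorem 1 (Several rounds).**

(a) There is a protocol that preserves the DoF with
$$B_i=d(Kd-N)\log P+O(\log\log P).$$
For each fixed $T$, there is one with $T$ rounds and $b_i=dr+(NL-dr)/T$.

(b) Every protocol that preserves the DoF has $b_i\ge d(Kd-N)$ for every $i$.

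**Theorem 2 (One round).**

(a) In every feasible system, $b^\star\le N((K-1)M-N)-(K-2)$.

(b) Suppose the system is fully loaded, and let
$$F=\begin{cases}(K-1)d(M-d)&\text{if }N=d\text{ or }L-N=M-d,\\ N((K-1)M-N)-(K-2)&\text{otherwise.}\end{cases}$$
Some single-round protocol preserves the DoF with $B_i\le F\log P$. Every single-round protocol that preserves the DoF has $b_i\ge F$ for every $i$.

**Theorem 3 (One round, spare antennas).** The sizes (2) and (3) are upper bounds on $b^\star$ in their respective ranges. Conversely, suppose that
$$M-d\le(K-2)(r-d+1). \tag{4}$$
Let $n=d+\big\lceil r\frac{(K-1)d-M+1}{M-1}\big\rceil$ if $M\le(K-2)d+1$, and let $n=d$ otherwise. Then
$$b^\star\ge n\Big((K-1)r-\frac{n-1}{2d}\Big). \tag{5}$$

**Corollary 1.**

(a) If $d=1$ and (4) holds, the bounds of Theorem 3 are within a factor of 3. This covers every single-stream system with $M<K$.

(b) Along any sequence of feasible systems with $r/d\to\infty$,
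$$b^\star\sim\begin{cases}Kr^2(Kd-M)/M&\text{if }\limsup M/(Kd)<1,\\ Kdr&\text{if }M\ge Kd\text{ and (4) holds.}\end{cases}$$

*Remark 1.* The lower bounds apply as soon as the DoF are attained on a set of channels of positive probability. In Theorems 1 and 2 they apply to each receiver separately, however much the others send.

*Remark 2.* The lower bounds concern the transmission model (1). They do not cover lattice signalling or symbol extensions.

### B. Intermediate results

We first relate rate to leakage.

**Lemma 6.** (a) Suppose the precoders change only at $P=2^m$ and do not depend on the direct channels. If $\lambda_i\le P^{-1/2}(\log P)^{O(1)}$ a.s., then $R_i=d\log P+O(\log\log P)$ a.s.

(b) Suppose that, with positive probability, $R_i/\log P\to d$ for all $i$. Then there are $p_0>0$ and a deterministic $\varepsilon=P^{-1/2+o(1)}$ such that, for large $P$,
$$\Pr(\max_i\lambda_i\le\varepsilon)\ge p_0. \tag{6}$$

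*Proof.* See Appendix B. ∎

A *pair* $(U,W)$ consists of a $d$-dimensional space $U$ of row vectors of length $N$ and an $r$-dimensional subspace $W\subset\mathbb C^L$. We write $W\otimes U$ for the span of the $L\times N$ matrices $wu$ with $w\in W$ and $u\in U$. It has dimension $dr$. The pair is an *$\varepsilon$-witness* for $(H_i,V)$ if
$$W\subset V_{-i},\qquad\|UH_iV_{-i}\|\le\varepsilon,\qquad\|H_iW\|\le\varepsilon.$$
If $\lambda_i\le\varepsilon$, the singular value decomposition of $H_iV_{-i}$ provides such a witness.

**Lemma 7.** Let $R>0$, and let $\mathcal C$ be a compact set of tuples of pairs $(U^l,W^l)_{l\le q}$, each satisfying $\dim\sum_lW^l\otimes U^l\ge s$. For precoders $V^1,\dots,V^q$, consider the matrices $H_i$ with $\|H_i\|\le R$ for which some tuple in $\mathcal C$ consists of $\varepsilon$-witnesses for $(H_i,V^1),\dots,(H_i,V^q)$. This set has volume at most $C\varepsilon^{2s}$, where $C$ depends only on $R$ and $\mathcal C$.

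*Proof.* Since $u\Delta w=\operatorname{tr}(\Delta wu)$, the map $\Delta\mapsto(U^l\Delta W^l)_l$ has rank at least $s$ at each tuple of $\mathcal C$. It is therefore injective on some $s$-dimensional space $\mathcal S$ of matrices. By continuity and compactness, $\mathcal C$ is covered by finitely many compact pieces with the following property. Each piece has a space $\mathcal S$ and a constant $\gamma>0$ such that
$$\max_l\|U'^{\,l}\Delta W^l\|\ge\gamma\|\Delta\|\qquad(\Delta\in\mathcal S)$$
for any two tuples $(U^l,W^l)_l$ and $(U'^{\,l},W'^{\,l})_l$ in the piece.

Let $H_i$ and $H_i'$ have these two tuples as witnesses. Because $W^l\subset V^l_{-i}$,
$$\|U'^{\,l}(H_i-H'_i)W^l\|\le\|H_iW^l\|+\|U'^{\,l}H'_iV^l_{-i}\|\le2\varepsilon.$$
So the matrices witnessed by one piece meet each translate of $\mathcal S$ in a set of diameter at most $2\varepsilon/\gamma$. Fubini's theorem gives the bound. ∎

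For the single-round converses we count parameters by transcendence degree, as was done for feasibility in [13]. Fix a countable field $\Bbbk\subset\mathbb C$. For finite tuples $x,y$ of complex numbers, let $h(x|y)$ be the transcendence degree of $\Bbbk(x,y)$ over $\Bbbk(y)$, and put $I(x;y)=h(x)-h(x|y)$. A subspace is represented by its reduced echelon form.

The function $h$ obeys the chain rule and decreases under conditioning, so it satisfies the usual entropy inequalities. Also, $h(x|y)$ is the dimension of the *locus* of $x$ over $y$. This is the smallest variety containing $x$ that is defined over the algebraic closure of $\Bbbk(y)$, and it is irreducible. To choose a vector *generically* in a subspace means to choose its coordinates in that subspace algebraically independent over all earlier data.

**Definition 3.** A *configuration* consists of a field $\Bbbk$, matrices $H_i$, precoder subspaces $V=(V_j)$, pairs $(U_i,W_i)$ and linear spaces $\mathcal N_i$ of $L\times N$ matrices. With $\xi_i=(H_i,\mathcal N_i)$, we require for all $i$:

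- (C1) $h(H_i)=NL$ and $h(\xi_1,\dots,\xi_K)=\sum_kh(\xi_k)$;
- (C2) $(U_i,W_i)$ is a $0$-witness for $(H_i,V)$;
- (C3) $W_i\otimes U_i\subset\mathcal N_i$.

The space $\mathcal N_i$ collects the directions in which receiver $i$ must describe its channel accurately. Condition (C1) expresses that it is chosen without knowledge of the other channels.

**Lemma 8.** A single-round protocol satisfying (6) yields a configuration with $\dim\mathcal N_i\le b_i$ for all $i$.

**Lemma 9.** If $r=M-d$, every configuration has $\dim\mathcal N_i\ge F$ for all $i$.

**Lemma 10.** If (4) holds, every configuration has an index $i$ for which $\dim\mathcal N_i$ is at least the right-hand side of (5).

These three lemmas are proved in Appendices C, D and E.

### C. Proofs of the theorems

*Proof of Theorem 1.* (a) Run Algorithm 1 with $Q=2$, $\eta=\Lambda^{-3}$ and $S=\lceil\Lambda/2\rceil$. Then
$$\delta_S\le2^{-S}(1+2/\Lambda)^S=O(P^{-1/2}),\qquad B_i=2drS+O(\log\Lambda).$$
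For $T$ rounds, take $\eta=P^{-1/(2T)}$, $Q=\lceil1/\eta\rceil$ and $S=T-1$. Then $\delta_S=O(\Lambda^{2T}P^{-1/2})$ and $b_i=NL/T+dr(T-1)/T$. In both cases, Lemmas 5 and 6(a) show that the DoF are preserved.

(b) By (6), there is an $R$ such that $\Pr(\lambda_i\le\varepsilon,\ \|H_i\|\le R)\ge p_0/2$ for large $P$. Fix all channels other than $H_i$. The bits of receiver $i$ then determine the whole transcript, so $V$ takes at most $2^{B_i}$ values. Lemma 7 with $q=1$ and $s=dr$ gives $p_0/2\le C\,2^{B_i}\varepsilon^{2dr}$. Hence $b_i\ge dr$. ∎

*Proof of Theorems 2 and 3.* The upper bounds follow from Lemmas 1, 2, 4 and 6(a). In the fully loaded case $N=d$, we have $M=Kd$ and $\rho=K-1$, so (2) equals $F$. The lower bounds follow from Lemmas 6(b) and 8, combined with Lemma 9 or Lemma 10. ∎

Corollary 1 is proved in Appendix F.

## VI. Numerical Comparison

The table lists pre-logs per receiver, computed from the formulas above.

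| $(K,M,N,d)$ | Scheme of [6] | Optimum, one round | Optimum, several rounds |
|---|---|---|---|
| $(3,2,2,1)$ | 4 | 3 | 1 |
| $(3,4,4,2)$ | 16 | 15 | 4 |
| $(7,4,4,1)$ | 80 | 75 | 3 |
| $(20,15,15,1)$ | 4050 | between 282 and 464 | 5 |
| $(100,70,50,1)$ | 344000 | between 113597 and 122064 | 50 |

In fully loaded square systems, the optimum grows like $K^3d^2/4$ with one round and like $Kd^2/2$ with several.

## VII. Conclusion

The minimum feedback pre-log for linear IA is $d(Kd-N)$ in every feasible system, and it is attained by feeding back the signs of a residual. With a single round, the minimum is $F$ in every fully loaded system. The exact single-round value for finite systems with spare antennas remains open. There we have the bounds of Theorem 3, and when (4) fails our only lower bound is $dr$.

## Appendix A: Proof of Lemma 2

Transmitters $1,\dots,t$ are active. The others are frozen and send on their first $d$ antennas. After cancelling the frozen interferers, a receiver $i\le t$ has $N-(K-t)d\ge(t-\rho)d$ dimensions left, and a receiver $i>t$ has $d$ more. In $\tilde H_i$, the columns of unused antennas are set to zero.

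*Case $M\ge Kd$.* Take $t=\rho+1$, and let each active transmitter use $Kd$ antennas. Each receiver keeps $d$ of its remaining dimensions and normalizes each active link separately to the form $[I_d\,|\,A]$. This leaves $d^2(K-1)$ free entries on each of at most $\min(t,K-1)$ links. An active transmitter can null its $K-1$ reported links, which gives property 1. Property 2 holds because $\lambda$ equals the norm for matrices with $d$ rows.

*Case $M<Kd$.* Here $\rho+1\le t\le K$. Each active transmitter uses $(a+1)d$ antennas. Let $N_i=(t-\rho)d$ for $i\le t$ and $N_i=(t-\rho+1)d$ for $i>t$. Receiver $i$ multiplies $H_i$ by an $N_i\times N$ matrix that cancels the frozen interferers and turns the first $N_i$ active columns into the identity. This gives property 2, and the number of free entries is at most (3).

For property 1, we show that the reduced system is solvable for all channel values, using the assignment argument of [13]. Each receiver hands $\rho$ of its active links to the corresponding transmitters. Receiver $i\le t$ hands over the links from $i+1,\dots,i+\rho$ modulo $t$. The other receivers hand over consecutive blocks of $\rho$ links in cyclic order. A transmitter then gets at most $\lceil K\rho/t\rceil\le a$ links, and receiver $i$ keeps $N_i/d-1$.

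Write each receive filter and each active precoder as an identity block followed by free $d\times d$ blocks. Every link can now be given its own free block, at the node to which it is assigned. Choose the channel of each link to have a single nonzero block $I_d$, placed so that $U_iH_{ij}V_j$ equals that free block. At this channel, the alignment equations have a solution with surjective Jacobian. By the implicit function theorem, an open set of channels is solvable. The solvable channels form a Zariski-closed set, since Grassmannians are projective. Hence all channels are solvable. ∎

## Appendix B: Proof of Lemma 6

(a) Let $U_i$ attain $\lambda_i$, and let $\sigma$ be the smallest singular value of $U_iH_{ii}V_i$. Filtering with $U_i$ gives
$$R_i\ge d\log\Big(1+\frac{P\sigma^2}{d+P\lambda_i^2}\Big).$$
Given the cross channels, $U_iH_{ii}V_i$ is a standard complex Gaussian matrix. Its smallest singular value is at least $d^{-1/2}$ times the least distance from a column to the span of the others. Thus $\Pr(\sigma\le x)\le d^2x^2$. By the Borel–Cantelli lemma, a.s. $\sigma\ge1/m$ for all large $m$. This gives the lower bound on $R_i$, and (7) below gives the upper bound.

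(b) The desired signal adds a positive semidefinite matrix of rank at most $d$ to the covariance of interference plus noise. By Weyl's inequalities, the $(k+d)$-th largest eigenvalue after this addition is at most the $k$-th largest before it. Taking the ratio of determinants gives
$$R_i\le d\log(1+CP)-\log(1+P\lambda_i^2/d). \tag{7}$$
So $\max_i\lambda_i\le P^{-1/2+o(1)}$ on an event of positive probability. Pointwise convergence implies convergence in probability, which allows the $o(1)$ term to be chosen deterministic. ∎

## Appendix C: Proof of Lemma 8

*Step 1: resampling.* For each $P$, fix the direct channels at values for which (6) holds conditionally. If $\max_i\lambda_i\le\varepsilon$, let $Z$ consist of the precoder subspaces and a measurably chosen $\varepsilon$-witness for each receiver. Otherwise let $Z=*$, an isolated extra point. For each $i$ and $l\ge1$, let $Z^{i,l}$ be the outcome obtained when $H_i$ is kept and the other receivers' cross channels are replaced by fresh independent copies.

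The outcomes lie in a compact space, and the law of $H$ is fixed. So along some sequence $P\to\infty$, the family $(H,Z,(Z^{i,l}))$ converges in law. The following properties pass to the limit, in which we now work:

- the $K$ families $(H_i,(Z^{i,l})_l)$ are independent;
- for each $i$, the sequence $Z,Z^{i,1},Z^{i,2},\dots$ is exchangeable, jointly with $H_i$;
- $\Pr(Z\ne*)\ge p_0$, and (C2) holds a.s. on this event.

Let $\mathcal N_i$ be the sum of the spaces $W_i\otimes U_i$ taken from the outcomes $Z^{i,l}\ne*$. Then the $\xi_i=(H_i,\mathcal N_i)$ are independent.

*Step 2: (C3) holds a.s. when $Z\neq *$.* Among $Z,Z^{i,1},\dots,Z^{i,q}$, at most $NL$ outcomes have a space $W_i\otimes U_i$ that is not contained in the sum of the others. By exchangeability, $Z$ is one of them with probability at most $NL/(q+1)$. Let $q\to\infty$.

*Step 3: $\dim\mathcal N_i\le b_i$ a.s.* Suppose that $\dim\mathcal N_i\ge s$ with positive probability, for an integer $s>b_i$. Spanning at least $s$ dimensions is an open condition. So there are $q$, $R$ and an open set $\mathcal O$ of tuples of pairs, whose closure satisfies the hypothesis of Lemma 7, such that the following event has positive probability: $\|H_i\|<R$, and the $i$-th pairs of $Z^{i,1},\dots,Z^{i,q}$ exist and form a tuple in $\mathcal O$.

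This event is open. By the portmanteau theorem, its probability stays bounded away from zero along the sequence of $P$.

For finite $P$, however, fix all the resampled channels. Since there is only one round, receiver $i$ sends the same message in all $q$ outcomes. The tuple of their precoders therefore takes at most $2^{B_i}$ values. By Lemma 7, the probability of the event is at most $C\,2^{B_i}\varepsilon^{2s}$, which tends to zero. This is a contradiction.

*Step 4: choice of the field.* We use the following fact. For any probability measure $\mu$ on $\mathbb C^m$, there is a countable field $\Bbbk_\mu$ such that, for every countable field $\Bbbk'\supset\Bbbk_\mu$, almost every point has the same transcendence degree over $\Bbbk'$ as over $\Bbbk_\mu$.

To prove it, put $\mu_0=\mu$. For $e=0,\dots,m$, let $\mathcal X_e$ be the family of irreducible $e$-dimensional varieties of positive $\mu_e$-measure, and let $\mu_{e+1}$ be the restriction of $\mu_e$ to the complement of their union. By induction, $\mu_e$ vanishes on all varieties of dimension less than $e$. So distinct members of $\mathcal X_e$ meet in $\mu_e$-null sets, and $\mathcal X_e$ is countable. Also $\mu_{m+1}=0$.

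Let $\Bbbk_\mu$ be a countable field over which all these varieties are defined. For the measure $\mu_e-\mu_{e+1}$, almost every point lies on a member of $\mathcal X_e$ and on none of the countably many $\Bbbk'$-varieties of smaller dimension. Its transcendence degree is thus $e$ over both fields. This proves the fact.

Now let $\Bbbk$ be a countable field containing $\Bbbk_\mu$ for the law $\mu$ of each $\xi_i$. By independence and Fubini's theorem, a.s. $h(\xi_i|(\xi_k)_{k\ne i})=h(\xi_i)$. Moreover $h(H_i)=NL$ a.s., because $H_i$ has a density. Thus almost every outcome with $Z\ne*$ is a configuration. ∎

## Appendix D: Proof of Lemma 9

We begin with two inequalities valid in any configuration. Put $c_i=I(V;\xi_i)$. Given $V$, the condition $\operatorname{rank}H_iV_{-i}\le N-d$ confines $H_i$ to a variety of codimension $dr$. Together with (C1), this gives
$$c_i\ge I(V;H_i)\ge dr,\qquad\sum_ic_i\le I(V;\xi_1,\dots,\xi_K)\le h(V). \tag{8}$$

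Now let $r=M-d$. Then $h(V)\le Kdr$, so equality holds throughout (8). Fix $i$, and drop this index from $H_i,U_i,W_i,\mathcal N_i,\xi_i$. Write $H^j$ for the block $H_{ij}$. Steps 1–3 treat the case $M\ge2d$, in which $L-N\ne M-d$.

*Step 1: the solution is generic.* We have $h(H,V)=NL+(K-1)dr$. This is the dimension of the irreducible variety $\{(H,U,V):UHV_{-i}=0\}$, so our triple is a generic point of it.

Choose bases $v_{j1},\dots,v_{jd}$ of the $V_j$ generically. Let $\Pi=\ker U\subset\mathbb C^N$, which has dimension $N-d$, and let $\mathcal K_j=(H^j)^{-1}(\Pi)$. The following are nonempty open conditions, so they hold at our point:

- $\dim\mathcal K_j=M-d$ for all $j\ne i$;
- any $(K-1)d-1$ of the vectors $H^jv_{js}$ span $\Pi$.

In particular, $W=V_{-i}\cap\ker H$. Furthermore,
$$(K-1)dr=h(V|\xi)\le h(U|\xi)+h(V|\xi,U)\le d(N-d)+\big[(K-1)d(M-2d)+d(M-d)\big].$$
The right-hand side equals $(K-1)dr$, so both inequalities are equalities. Thus $\Pi$ is generic in its Grassmannian over $\xi$, and the $v_{js}$ are independent generic vectors of the $\mathcal K_j$ over $(\xi,\Pi)$.

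*Step 2: the annihilator of $\mathcal N$.* Let $\Delta=[\Delta^j]_{j\ne i}$ be an $N\times L$ matrix defined over $\Bbbk(\xi)$ that annihilates $\mathcal N$ under the trace pairing. Such matrices span the annihilator. By (C3), $\Delta W\subset\Pi$. Hence there is a linear map $\varphi:\Pi\to\mathbb C^N/\Pi$ with $\varphi(Hv)=\Delta v\bmod\Pi$ for all $v\in V_{-i}$.

For each $j$, the basis vectors other than $v_{j1}$ already determine $\varphi$, and $v_{j1}$ is generic in $\mathcal K_j$ over them and $(\xi,\Pi)$. Therefore
$$\varphi(H^jv)=\Delta^jv\bmod\Pi\qquad\text{for all }j\ne i\text{ and }v\in\mathcal K_j. \tag{9}$$

If $N=d$, then $\Pi=0$, and (9) says that $\Delta^j$ vanishes on $\ker H^j$. The annihilator then has dimension at most $(K-1)d^2$. So $\dim\mathcal N\ge(K-1)d(M-d)=F$.

*Step 3: the case $N>d$.* We keep $H$ and $\Delta$ fixed and let $\Pi$ vary. Let $\Omega$ be the set of $\Pi$ for which every map $H^j:\mathbb C^M\to\mathbb C^N/\Pi$ is onto and $H:\bigoplus_j\mathcal K_j\to\Pi$ is onto.

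For fixed $\Pi$, the first condition fails on a set of matrices $H$ of codimension $M-d+1\ge2$. Where it holds, the second fails in codimension $(K-1)(M-d)-(N-d)+1\ge r+1\ge2$. Since $H$ is generic, counting dimensions on the set of pairs $(H,\Pi)$ shows that the complement of $\Omega$ has codimension at least 2.

Over $\Omega$, the spaces $\bigoplus_j\mathcal K_j$ form a vector bundle that $H$ maps onto $\Pi$. By (9), $\Delta$ sends the kernel of this map into $\Pi$ at a point that is generic over $\xi$, and hence at every point of $\Omega$. So (9) defines a map $\varphi_\Pi\in\operatorname{Hom}(\Pi,\mathbb C^N/\Pi)$ that is holomorphic in $\Pi\in\Omega$.

This is a holomorphic vector field on $\Omega$. By Hartogs' theorem, it extends to the whole Grassmannian. The identity component of the automorphism group of the Grassmannian is $\mathrm{PGL}_N$ [16, Thm. 10.19]. Consequently there is an $N\times N$ matrix $A$ with $\varphi_\Pi(x)=Ax\bmod\Pi$ for all $\Pi$.

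Put $D^j=\Delta^j-AH^j$. Then $D^jv\in\Pi$ whenever $H^jv\in\Pi$ and $\Pi\in\Omega$. The variety $\{(v,\Pi):0\ne H^jv\in\Pi\}$ is irreducible. It has points with $\Pi\in\Omega$, because $\operatorname{rank}H^j>d$. So $D^jv\in\Pi$ holds on all of it.

Intersecting over all $\Pi$ that contain $H^jv$ gives $D^jv=\alpha(v)H^jv$ for a scalar $\alpha(v)$. If $H^jv$ and $H^jv'$ are independent, linearity forces $\alpha(v)=\alpha(v+v')=\alpha(v')$. As $\operatorname{rank}H^j\ge2$, the scalar is a constant $\alpha_j$. Hence
$$\Delta^j=(A+\alpha_jI)H^j\qquad(j\ne i).$$
These matrices form a space of dimension at most $N^2+K-2$. It follows that $\dim\mathcal N\ge NL-N^2-(K-2)=F$.

*Step 4: the case $M<2d$.* Put $d'=M-d$ and $N'=L-N$. Then $Kd'-N'=d=M-d'$ and $M>2d'$, and the value of $F$ is unchanged. We build a configuration for $(K,M,N',d')$.

For each $i$, choose the $N'$ rows of $H_i'$ generically in $(\ker H_i)^{\rm T}$. Set
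$$V_j'=\ker V_j^{\rm T},\qquad U_i'=\{u':u'H_i'\in W_i^{\rm T}\},\qquad W_i'=(U_iH_i)^{\rm T}.$$
These satisfy (C2). For each $\Gamma\in\mathcal N_i$ with $H_i\Gamma=0$, there is a unique $\Gamma'$ with $\Gamma'H_i'=(\Gamma H_i)^{\rm T}$. Let $\mathcal N_i'$ be the space of these $\Gamma'$. The map $\Gamma\mapsto\Gamma'$ carries $W_i\otimes U_i$ onto $W_i'\otimes U_i'$, which gives (C3).

Finally, $h(H_i')=NN'+N'^2=N'L$, and the tuples $(\xi_i,H_i')$ are independent in the sense of (C1). Since $(\xi_i,H_i')$ determines $\mathcal N_i'$, (C1) holds. Steps 1–3 now give $\dim\mathcal N_i\ge\dim\mathcal N_i'\ge F$. ∎

## Appendix E: Proof of Lemma 10

By Han's inequality and (8),
$$\sum_ih(V_{-i})\ge(K-1)h(V)\ge(K-1)\sum_ic_i.$$
Choose $i$ with $h(V_{-i})\ge(K-1)c_i$. Drop the index $i$ as in Appendix D, and write $V$ for $V_{-i}$. Then
$$h(V)\ge(K-1)c,\qquad I(V;\xi)\le c,\qquad c\ge dr. \tag{10}$$
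We show that both $W$ and $U$ have many free parameters given $\xi$, and then that their products span a large space.

*Step 1: parameters of $W$.* Let $\bar W_j\subset V_j$ be the projection of $W$ to block $j$, and let $d_j$ be its dimension. Put $\bar W=\bigoplus_j\bar W_j$ and $\kappa=\sum_j(d-d_j)$.

The restriction of $H$ to $\bar W$ is an $N\times((K-1)d-\kappa)$ matrix whose kernel has dimension at least $r$. This condition has codimension $r(d+\kappa)$. Hence
$$r(d+\kappa)\le I(H;V,\bar W)\le c+h(\bar W|V)\le c+\sum_jd_j(d-d_j)\le c+(d-1)\kappa.$$
Thus $(r-d+1)\kappa\le c-dr$, and (4) gives $\kappa(M-d)\le(K-2)(c-dr)$. Since $h(V|\bar W)\le\kappa(M-d)$, (10) yields
$$h(\bar W|\xi)\ge(K-2)c-\kappa(M-d)\ge(K-2)dr.$$
Choose $\mathbf w=(w_1,\dots,w_d)$ generically in $W$. The blocks of these vectors span the $\bar W_j$, so
$$h(\mathbf w|\xi)\ge h(\bar W|\xi)+dr\ge(K-1)dr. \tag{11}$$

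*Step 2: parameters of $U$.* Put $p=h(U|\xi)$. We claim that
$$h(V)\le\frac{M-1}{d}(c+p)+c-dr. \tag{12}$$

Take $U$ in echelon form and put $G=UH$, with blocks $G_j$. The rows $g_{j1},\dots,g_{jd}$ of $G_j$ lie in the $(M-d)$-dimensional annihilator $V_j^\perp$. Define
$$q_{js}=M-d-h(g_{js}\,|\,V,g_{j1},\dots,g_{j,s-1})\ge0.$$
The matrix $H$ is determined by $U$, $G$ and $N-d$ further rows. Therefore
$$NL-c\le h(H|V)\le d(N-d)+h(G|V)+(N-d)L,$$
and it follows that
$$\sum_{j,s}q_{js}\le(K-1)d(M-d)-h(G|V)\le c-dr. \tag{13}$$

Let $\mathcal T\subset\bigoplus_j\operatorname{Hom}(V_j,\mathbb C^M/V_j)$ be the tangent space at $V$ of the locus of $V$ over $\Bbbk$. It has dimension $h(V)$ and is defined over the algebraic closure of $\Bbbk(V)$. Let $\mathcal T_j$ consist of the $j$-th components of those elements of $\mathcal T$ whose earlier components vanish. Then $\sum_j\dim\mathcal T_j=h(V)$. Let $\gamma_j$ be the codimension of $\{\tau:G_j\tau=0\}$ in $\mathcal T_j$.

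The locus of $V$ over $(\xi,U)$ has dimension at least $h(V)-c-p$. Its tangent vectors at $V$ lie in $\mathcal T$ and satisfy $G_j\tau_j=0$ for all $j$. Hence
$$\sum_j\gamma_j\le c+p. \tag{14}$$

Fix $j$. Let $\mathcal T_{js}$ be the subspace of $\mathcal T_j$ killed by $g_{j1},\dots,g_{j,s-1}$, and let $\nu_s=\dim\mathcal T_{js}-\dim\mathcal T_{j,s+1}$. Then $\sum_s\nu_s=\gamma_j$.

Consider the vectors $g\in V_j^\perp$ for which $\tau\mapsto g\tau$ has rank at most $\nu_s$ on $\mathcal T_{js}$. They form a variety that contains the locus of $g_{js}$ over $(V,g_{j1},\dots,g_{j,s-1})$. This variety has dimension at least $M-d-q_{js}$, so it contains that many linearly independent vectors. Complete them to a basis of $V_j^\perp$; each added vector gives a map of rank at most $d$. Only $\tau=0$ is killed by a whole basis, so
$$\dim\mathcal T_{js}\le(M-d)\nu_s+d\,q_{js}.$$

Now sum over $s=1,\dots,d$, using $\mathcal T_{j1}=\mathcal T_j$ and $\dim\mathcal T_{js}\ge\dim\mathcal T_j-\gamma_j$ for $s\ge2$. We obtain
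$$d\dim\mathcal T_j\le(M-1)\gamma_j+d\sum_sq_{js}.$$
Summing over $j$ and applying (13) and (14) proves (12).

If $M\le(K-2)d+1$, then (10) and (12) give
$$\frac{M-1}{d}\,p\ge\Big(K-2-\frac{M-1}{d}\Big)c+dr\ge r\big((K-1)d-M+1\big).$$
Choose $u$ generically in $U$. A tuple of $d$ such vectors determines $U$ and has $p+d^2$ parameters over $\xi$. Hence $h(u|\xi)\ge d+p/d$. Since $h(u|\xi)$ is an integer, in both cases of the definition of $n$ we have
$$h(u|\xi)\ge n. \tag{15}$$

*Step 3: the span of the products.* Choose $z_1,\dots,z_{n-1}$ successively and generically in the hyperplane $\ker u\subset\mathbb C^N$. Each $z_k$ has $N-1$ free parameters over all earlier data, and at most $N$ in any case. Conditioning on it therefore lowers the transcendence degree of any earlier tuple by at most 1.

We claim that $z_k$ is generic in $\mathbb C^N$ over $(\xi,z_1,\dots,z_{k-1})$. Otherwise its locus, which is irreducible and contains $\ker u$, would equal $\ker u$. This would give $h(u|\xi,z_1,\dots,z_{k-1})\le1$. But by (15), this quantity is at least $n-k+1\ge2$.

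For $0\le k<n$, put
$$\mathcal N^k=\{\Gamma\in\mathcal N:\Gamma z_1=\dots=\Gamma z_k=0\},$$
and let $m_k$ be the dimension of $\mathcal N^kz$ for a generic $z\in\mathbb C^N$. By the claim, $\dim\mathcal N^k-\dim\mathcal N^{k+1}=m_k$ for $k<n-1$. Also $\dim\mathcal N^{n-1}\ge m_{n-1}$. Hence $\dim\mathcal N\ge\sum_km_k$.

Take $z$ generic over all the data. For $w\in W$, we have $wu\in\mathcal N^k$ and $uz\ne0$. So $W\subset\mathcal N^kz$. This space is defined over $(\xi,z_1,\dots,z_k,z)$, and (11) gives
$$d\,m_k\ge h(\mathbf w\,|\,\xi,z_1,\dots,z_k,z)\ge(K-1)dr-k.$$
Summing over $k=0,\dots,n-1$ gives the right-hand side of (5). ∎

## Appendix F: Proof of Corollary 1

(a) If $M\ge K$, Theorem 3 gives $(K-1)r\le b^\star\le(K-1)(r+1)$.

If $M<K$, then (4) holds, $a=M-1\ge r=\rho$, and $2\le n\le K-M+1$. Moreover,
$$t-r=\Big\lceil\frac{r(K-M+1)}{M-1}\Big\rceil\le n,\qquad ta\le Kr+M-2.$$
The ratio of (3) to (5) is therefore at most
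$$\frac{n+1}{n}\cdot\frac{(K+1)r+M-3}{(K-1)r-(n-1)/2}.$$
The first factor is at most $3/2$. The second is at most 2, because $M+n-4\le K-3\le(K-3)r$.

(b) Both $K$ and $M/d$ tend to infinity. If $M\ge Kd$, then (2) and (5) are both asymptotic to $Kdr$.

Now let $\limsup M/(Kd)<1$. Eventually (4) holds and $M\le(K-2)d+1$. We have $n\sim r(Kd-M)/M$, $n/d\to\infty$ and $n\le Kd+1$. So (5) is asymptotic to $Kr^2(Kd-M)/M$.

If $\rho\le a$, then $d(t-\rho+1)\sim r(Kd-M)/M$ and $d(ta+\rho-1)\sim Kr$, so (3) matches this lower bound. If $\rho>a$, then $M-2d<r\le M-d$. In that case $r\sim M$ and $N\sim Kd-M$, and the bound $b^\star\le KMN$ from Theorem 2(a) matches it. ∎
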